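\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\nb}{\nabla}
\newcommand{\rd}{\partial}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal A}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calD}{\mathcal D}
\newcommand{\Vn}{V^{\mathrm{near}}}
\newcommand{\Vf}{V^{\mathrm{far}}}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}.}

\begin{document}

\title{Finite-time singularities for axi-symmetric active vector models\\ between electron--MHD and 3D Euler}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider axi-symmetric solutions without swirl of the system
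\[
\rd_tB+V\cdot\nb B=B\cdot\nb V,\qquad V=-\nb\times(-\Delta)^{-a}B,\qquad \nb\cdot B=0
\]
in $\R^3$. For every $0<a<1/2$, we prove that smooth compactly supported data have a unique local smooth solution, and that this solution can blow up in finite time. There is no boundary and no force. We also follow the flow past the breakdown. Global bounded weak solutions exist, and each one that starts from our data and keeps their symmetry and bounds forms a shock on the axis, with an explicit self-similar profile. This scenario is impossible for $a\ge1/2$.
\end{abstract}

\section{Introduction}

\subsection{Active vector system}

Chae and Jeong \cite{CJ} proposed the family of equations
\begin{equation}\label{eq:B}
\left\{
\begin{aligned}
&\rd_tB+V\cdot\nb B=B\cdot\nb V,\\
&V=-\nb\times(-\Delta)^{-a}B,\\
&\nb\cdot B=0
\end{aligned}\right.
\end{equation}
for a vector field $B(t,\cdot):\R^3\to\R^3$. It connects the electron--MHD system ($a=0$) to the incompressible Euler equations ($a=1$). Chae, Choi and Jeong \cite{CCJ} began the study of its axi-symmetric solutions, with a view to deciding between global regularity and blow-up.

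For smooth flows without swirl, the answer is known at the two ends of the family. Solutions are global when $a=1$ \cite{UY}. When $a=0$ the system reduces to the Burgers equation, and shocks form \cite{CW}. To our knowledge, the question has been open for every value in between. We answer it for $0<a<\frac12$, where the velocity is nonlocal and less regular than $B$.

\subsection{Axi-symmetric systems}

We write $x=x'+ze_3$ with $z=x_3$, and set $r=|x'|$ and $Jx=e_3\times x=re_\theta$. An axi-symmetric field without swirl has the form $B=b^\theta(r,z)e_\theta=\xi\,Jx$, where $\xi=b^\theta/r$ is the relative vorticity. Since $(\nb\times B)_3=2\xi+r\rd_r\xi$, we have
\begin{equation}\label{eq:xiB}
\xi(x)=\int_0^1s\,(\nb\times B)_3(sx'+ze_3)\ud s,
\end{equation}
so $\xi$ is smooth whenever $B$ is. Let $G(h)=c_a|h|^{2a-3}$ be the kernel of $(-\Delta)^{-a}$, and let $k(h)=(3-2a)c_a|h|^{2a-5}$, so that $\nb G=-k(h)h$. \emph{Throughout the paper, $h=x-y$.} For such fields, \eqref{eq:B} is equivalent to
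\begin{equation}\label{eq:xi}
\rd_t\xi+V[\xi]\cdot\nb\xi=0,\qquad V[\xi](x)=\mathrm{p.v.}\int_{\R^3}k(h)\,(h\times Jy)\,\xi(y)\ud y .
\end{equation}
We shall often use the identity
\begin{equation}\label{eq:cross}
h\times Jy=(h\cdot y')e_3-h_3\,y'.
\end{equation}
Our singular solutions belong to the class
\[
\calA=\big\{\xi\in L^1(\R^3)\ :\ \xi\text{ is axi-symmetric, odd in }z,\text{ and }0\le\xi\le1\text{ on }\{z>0\}\big\}.
\]

\subsection{Main results}

The system \eqref{eq:B} is expected to be ill-posed for general data when $a<\frac12$ \cite{CJ,CCJ}; for $a=0$ this is proved in \cite{JO}. Our first result shows that data without swirl are an exception.

\begin{theorem}[Local well-posedness]\label{thm:lwp}
Let $0<a<\frac12$, and let $B_0\in C_c^\infty(\R^3)$ be axi-symmetric without swirl. There exist $T^*\in(0,\infty]$ and a solution $B=\xi\,Jx\in C^\infty([0,T^*)\times\R^3)$ of \eqref{eq:B}, axi-symmetric without swirl, whose support is bounded on compact time intervals. For $T<T^*$, it is the only solution of \eqref{eq:B} in $L^\infty([0,T];H^4)$ with datum $B_0$, with or without symmetry. If $T^*<\infty$, then
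\[
\int_0^{T^*}\nrm{\nb^3B(t)}_{L^\infty}\ud t=\infty .
\]
\end{theorem}

The second result is the main one. We put $T_a=a/(2\pi c_a)$.

\begin{theorem}[Finite-time blow-up]\label{thm:blowup}
Let $0<a<\frac12$. There exist $q\ge5$ and $\mu>0$, depending only on $a$, with the following property. If $\xi_0\in\calA\cap C_c^\infty(\R^3)$ satisfies
\begin{equation}\label{eq:data}
\int_{\R^3}\frac{|z|\,|\sgn z-\xi_0(x)|}{|x-e_3|^{2q}\,|x+e_3|^{2q}}\ud x\le\mu,
\end{equation}
then the solution with datum $B_0=\xi_0\,Jx$ has $T^*\le T_a$.
\end{theorem}

Condition \eqref{eq:data} involves no derivatives. It holds for every $\xi_0\in\calA$ that equals $1$ on $\{z\ge\delta,\ |x|\le1/\delta\}$ with $\delta$ small, because the integral is then $O(\delta^2)$. Since the solution is unique without symmetry assumptions, the full system \eqref{eq:B} has no solution in $L^\infty([0,T_a];H^5)$ for these data.

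Theorem \ref{thm:blowup} follows from a statement about weak solutions, which are defined in \S\ref{subsec:weak}. It shows that the flow produces an actual discontinuity.

\begin{theorem}[Shock formation]\label{thm:shock}
Let $0<a<\frac12$. Every $\xi_0\in\calA$ has a global weak solution of \eqref{eq:xi} with values in $\calA$. If \eqref{eq:data} holds, then for every such solution on $[0,T_a]$ there is a time $T_0\in(0,T_a]$ such that
\begin{equation}\label{eq:profile}
\xi\big(t,(T_0-t)^{\frac1{1-2a}}x\big)\longrightarrow\sgn z\quad\text{in }L^1_{\rm loc}(\R^3)\text{ as }t\uparrow T_0 .
\end{equation}
In particular, $\xi$ is not continuous at $(t,x)=(T_0,0)$, and $B=\xi\,Jx$ satisfies $\nrm{\nb B(t)}_{L^\infty}\to\infty$ as $t\uparrow T_0$.
\end{theorem}

The last norm is allowed to be infinite before $T_0$.

\subsection{Discussion}

\begin{enumerate}
\item \textit{Earlier results on singularities.} The closest work is that of Chae and Weng \cite{CW} for $a=0$; local well-posedness in that setting is treated in \cite{JKL}. There, the Burgers reduction rests on a cancellation that is lost as soon as $a>0$. For $a=1$, flows without swirl can blow up from data of limited H\"older regularity \cite{Elg,Chen}, and blow-up from smooth data was recently obtained outside the swirl-free class \cite{OAI,ABC,SWZ}. Solutions of \eqref{eq:xi} that do not depend on $r$ formally satisfy $\rd_t\xi=2\big((-\rd_z^2)^{-a}\xi\big)\rd_z\xi$. Blow-up for one-dimensional models of this kind is known \cite{DL,DHRX}.

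Away from the axis, \eqref{eq:xi} behaves like a generalized SQG equation. On the half-plane, singularities for such equations were found in \cite{KRYZ,Zl} by barrier arguments. These need a velocity that is more regular than the scalar. Here the velocity is less regular than the scalar, and $\nrm{\xi}_{L^\infty}$ gives no pointwise bound on it off the axis.

\item \textit{The threshold $a=\frac12$.} In our scenario a particle on the axis reaches the origin in finite time. By \eqref{eq:cross}, the velocity on the axis is $u(z)e_3$, where
\begin{equation}\label{eq:u}
u(z)=-\int k(ze_3-y)\,|y'|^2\,\xi(y)\ud y .
\end{equation}
For odd $\xi$ we have $u(0)=0$. Splitting the integral at $|y|=2|z|$ gives
\[
|u(z)|\lesssim|z|^{2a}\nrm{\xi}_{L^\infty}+|z|\int_{|y|>2|z|}|y|^{2a-4}|\xi(y)|\ud y .
\]
For $\xi\in L^1\cap L^\infty$ and small $z$, this is $O(|z|)$ if $a>\frac12$ and $O(|z|\log\frac1{|z|})$ if $a=\frac12$. By Osgood's lemma, no particle on the axis can then reach the origin. So our range of $a$ is sharp for this mechanism.

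\item \textit{Ideas of the proof.} We show that the flat shock $\xi=\sgn z$ is stable in a weighted $L^1$ norm, at the scale set by a particle on the axis. The defect $\eta=\sgn z-\xi$ is swept away by the velocity of the flat shock. Near the plane $z=0$, the self-interaction of $\eta$ is as strong as this sweeping, however small $\eta$ is in $L^1$. The main point is that, by a Hardy inequality, it cancels at most one half of the gain.

Several ingredients are borrowed. The use of odd data with a plateau follows \cite{KS,KRYZ}. The symmetrized nonlinearity goes back to \cite{Sch}, and the corresponding cancellation for singular velocities to \cite{CCCGW}. The factor $z$ in our weight is modeled on the monotonicity of the vertical center of mass of anti-parallel vortex rings \cite{ChJ}. Singular weights appear in the blow-up proofs of \cite{CCF,Elg}.

\item \textit{What is not proved.} We do not locate the first singularity: the smooth solution may break down before $T_0$, possibly off the axis. We do not claim that weak solutions are unique. Global regularity of smooth flows without swirl for $\frac12\le a<1$ is not decided here.
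\end{enumerate}

\subsection{Derivation of the weak formulation}\label{subsec:weak}

From now on $0<a<\frac12$. Define
\begin{gather*}
S_\varphi(x,y)=(h\times Jy)\cdot\nb\varphi(x)-(h\times Jx)\cdot\nb\varphi(y),\\
\calQ(f,\varphi)=\frac12\iint k(h)S_\varphi(x,y)f(x)f(y)\ud x\ud y .
\end{gather*}
For $f\in C_c^\infty$, exchanging $x$ and $y$ shows that $\int fV[f]\cdot\nb\varphi=\calQ(f,\varphi)$. With $[\varphi]=\sup_x(1+|x|)(|\nb\varphi|+|\nb^2\varphi|)$, we have
\begin{equation}\label{eq:S}
|k(h)S_\varphi(x,y)|\lesssim[\varphi]\,|h|^{2a-3}.
\end{equation}
For $|h|\le1$ this follows from $S_\varphi=-(h\times Jh)\cdot\nb\varphi(x)+(h\times Jx)\cdot(\nb\varphi(x)-\nb\varphi(y))$. For $|h|\ge1$ it follows from $|y|\le(1+|x|)|h|$ and the same bound with $x$ and $y$ exchanged. Hence $\calQ(\cdot,\varphi)$ is defined on $\calA$ and is continuous under $L^1$ convergence in $\calA$.

A \emph{weak solution with values in $\calA$} is a map $t\mapsto\xi(t)\in\calA$, bounded in $L^1$ and weakly-$*$ continuous in $L^\infty$, such that
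\begin{equation}\label{eq:weak}
\int\xi(t)\varphi\ud x-\int\xi_0\varphi\ud x=\int_0^t\calQ(\xi(s),\varphi)\ud s\qquad\text{for all }\varphi\in C_c^\infty(\R^3).
\end{equation}
By \eqref{eq:S} and a cutoff, \eqref{eq:weak} extends to smooth $\varphi$ whose derivatives of order at most two are $O(|x|^{-4})$.

\subsection*{Organization of the paper}

Theorem \ref{thm:lwp} and the existence of weak solutions are proved in \S\ref{sec:lwp}. The proofs of Theorems \ref{thm:blowup} and \ref{thm:shock} occupy \S\ref{sec:blowup}.

\section{Local well-posedness}\label{sec:lwp}

For $n\ge1$, let $G_n,k_n,V_n,\calQ_n$ be obtained by replacing $|h|^2$ with $|h|^2+n^{-2}$ in $G$ and $k$. Then $0<k_n\le k$. Writing $G_n$ as a superposition of Gaussians gives $0\le\widehat{G_n}(\zeta)\le|\zeta|^{-2a}$.

If $\xi$ is supported in $\{|x|\le R\}$, then $V_n[\xi]$ is divergence free and $\nrm{V_n[\xi]}_{W^{j,\infty}}\le C_{n,j}R\nrm{\xi}_{L^1}$. The particle trajectory method \cite[Chap.~4]{MB} therefore gives a unique global smooth solution of
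\begin{equation}\label{eq:reg}
\rd_t\xi+V_n[\xi]\cdot\nb\xi=0
\end{equation}
for each datum in $C_c^\infty$, and its support grows at most exponentially. Both \eqref{eq:xi} and \eqref{eq:reg} are invariant under rotations about the axis and under $\xi(x)\mapsto-\xi(x'-ze_3)$. For odd $\xi$, the velocity is tangent to $\{z=0\}$. Thus \eqref{eq:reg} preserves axi-symmetry and the class $\calA$.

\begin{proof}[Proof of Theorem \ref{thm:lwp}] There are three steps.

\step{1. A priori estimates} Let $\xi$ solve \eqref{eq:reg} and put $V=V_n[\xi]$. Let $R(t)\ge1$ be a bound for the radius of the support, with $\dot R=\nrm{V}_{L^\infty}$. The kernel $k_n(h)h$ is odd and is bounded by $C|h|^{2a-4}$, which is integrable at infinity. Together with the bound on $\widehat{G_n}$, this gives
\[
\nrm{V}_{W^{1,\infty}}\lesssim R\nrm{\xi}_{W^{2,\infty}},\qquad \nrm{V}_{H^{m-1}}\lesssim_mR\nrm{\xi}_{H^m},
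\]
uniformly in $n$. For $m\ge4$ and $1\le|\alpha|\le m$,
\[
\frac12\frac{d}{dt}\nrm{\rd^\alpha\xi}_{L^2}^2=-\int\rd^\alpha\xi\;\rd^\alpha V\cdot\nb\xi-\sum_{0<\beta<\alpha}\binom\alpha\beta\int\rd^\alpha\xi\;\rd^\beta V\cdot\nb\rd^{\alpha-\beta}\xi .
\]
In each term of the sum, $|\alpha|-2$ derivatives are distributed over $\nb V$ and $\nb^2\xi$. The Moser product inequality bounds these terms by $C_mR\nrm{\xi}_{W^{2,\infty}}\nrm{\xi}_{H^m}^2$.

In the first term, we write
\[
\rd^\alpha V=V_n[\rd^\alpha\xi]-\nb\times G_n*\sum_i\alpha_i\,\rd^{\alpha-e_i}\xi\;Je_i .
\]
The last expression is bounded in $L^2$ by $C_m\nrm{\xi}_{H^m}$. The remaining term would lose derivatives if estimated directly. By \eqref{eq:S} and Young's inequality, however,
\[
\Big|\int\rd^\alpha\xi\;V_n[\rd^\alpha\xi]\cdot\nb\xi\Big|=|\calQ_n(\rd^\alpha\xi,\xi)|\lesssim R^{1+2a}\nrm{\xi}_{W^{2,\infty}}\nrm{\rd^\alpha\xi}_{L^2}^2 .
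\]
We conclude that
\begin{equation}\label{eq:apriori}
\frac{d}{dt}\nrm{\xi}_{H^m}\le C_mR^2\nrm{\xi}_{W^{2,\infty}}\nrm{\xi}_{H^m},\qquad \dot R\le CR\nrm{\xi}_{W^{2,\infty}} .
\end{equation}

\step{2. Existence} Since $H^4\subset W^{2,\infty}$, \eqref{eq:apriori} bounds $R$ and $\nrm{\xi}_{H^4}$ on an interval that depends only on their initial values. On the same interval it then bounds every $H^m$ norm, and the equation bounds $\rd_t\xi$. A subsequence converges, as $n\to\infty$, to a smooth axi-symmetric solution of \eqref{eq:xi}.

The estimates \eqref{eq:apriori} also hold for smooth compactly supported solutions of \eqref{eq:xi}. As $\nrm{\xi}_{L^\infty}$ is conserved, the solution continues as long as $\int\nrm{\nb^2\xi}_{L^\infty}\ud t$ is finite. By \eqref{eq:xiB}, $\nrm{\nb^2\xi}_{L^\infty}\lesssim\nrm{\nb^3B}_{L^\infty}$, which gives the blow-up criterion.

\step{3. Uniqueness} Let $B_1,B_2\in L^\infty([0,T];H^4)$ solve \eqref{eq:B} with the same datum. Their velocities lie in $L^\infty([0,T];H^3)$. Put $D=B_1-B_2$ and $A=(-\Delta)^{-a}D$. Then
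\[
\rd_tD=\nb\times\big(-(\nb\times A)\times B_1+V_2\times D\big).
\]
In particular, $A$ is Lipschitz in time with values in $H^2$. When we pair the equation with $A$, the term containing $B_1$ vanishes, and
\[
\frac12\frac d{dt}\nrm{A}_{\dot H^a}^2=\int V_2\cdot\big(D\times(\nb\times A)\big)=\int D\cdot(V_2\cdot\nb A)+\int A\cdot(D\cdot\nb V_2).
\]
Using the double integral formula for the $\dot H^a$ inner product and $\nb\cdot V_2=0$, we find that the first term on the right is a constant multiple of
\[
\iint\frac{(V_2(x)-V_2(y))\cdot h}{|h|^{5+2a}}\,|A(x)-A(y)|^2\ud x\ud y .
\]
It is thus bounded by $C\nrm{\nb V_2}_{L^\infty}\nrm{A}_{\dot H^a}^2$. The second term is at most $\nrm{D}_{\dot H^{-a}}\nrm{A\otimes\nb V_2}_{\dot H^a}\lesssim\nrm{\nb V_2}_{H^2}\nrm{A}_{\dot H^a}^2$, by the fractional Leibniz rule and Sobolev embedding. Gronwall's inequality gives $D=0$.
\end{proof}

\begin{lemma}\label{lem:weak}
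Every $\xi_0\in\calA$ has a global weak solution with values in $\calA$.
\end{lemma}

\begin{proof}
By truncation and radial mollification, $\calA\cap C_c^\infty$ is dense in $\calA$ for the $L^1$ norm. Let $\xi_n$ solve \eqref{eq:reg} with data in $\calA\cap C_c^\infty$ converging to $\xi_0$. Then $\xi_n(t)\in\calA$ is bounded in $L^1$, and \eqref{eq:weak} holds with $\calQ_n$ in place of $\calQ$. By \eqref{eq:S}, the functions $t\mapsto\int\xi_n\varphi$ are uniformly Lipschitz. So a subsequence converges weakly-$*$, for every $t$, to some $\xi(t)\in\calA$.

The kernel $S_\varphi$ vanishes unless $x$ or $y$ lies in the support of $\varphi$. Hence the region $\{\max(|x|,|y|)>L\}$ contributes $O(L^{2a-3})$ to $\calQ_n(\xi_n,\varphi)$, uniformly in $n$. On its complement, $k_nS_\varphi\to kS_\varphi$ in $L^1$, and $\xi_n\otimes\xi_n\to\xi\otimes\xi$ weakly-$*$. We can therefore pass to the limit in \eqref{eq:weak}.
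\end{proof}

\section{Formation of singularities}\label{sec:blowup}

\subsection{Defect functional and key proposition}

We fix the constants
\[
\lambda=\frac{2\pi c_a}{a(1-2a)},\qquad
c_1=\min\Big\{1,\ \inf_{z>0,\ z^{2a-1}\le20}\frac{4z^2(1-z^{2a-1})}{z^2-1}\Big\},\qquad
q=\max\Big\{\frac2a,\frac5{c_1}\Big\}.
\]
The quotient extends to a positive continuous function on $(0,\infty)$ and tends to $4$ at infinity, so $c_1>0$. Note that $T_a=1/((1-2a)\lambda)$. For $0\le\eps\le1$, define
\[
P=|x-e_3|^2|x+e_3|^2=(1+|x|^2)^2-4z^2,\qquad W_\eps=(P+\eps)^{-q},\qquad w_\eps=zW_\eps .
\]
For $\xi\in\calA$, we set
\[
\eta=\sgn z-\xi,\qquad M_\eps[\xi]=\int\eta\,w_\eps\ud x,\qquad \kappa[\xi]=\int k(e_3-y)|y'|^2\xi(y)\ud y .
\]
The defect $\eta$ is odd in $z$, and $0\le\eta\sgn z\le1$. Thus $\eta w_\eps=|\eta||z|W_\eps$, and \eqref{eq:data} says that $M_0[\xi_0]\le\mu$. By \eqref{eq:u}, $\kappa$ is the downward velocity at the point $e_3$.

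The following inequality does not involve time. Its left side will be the derivative of the defect in a shrinking frame.

\begin{proposition}\label{prop:key}
There is $\mu=\mu(a)>0$ such that the following holds. If $0<\eps\le1$, $\xi\in\calA$ and $M_\eps[\xi]<2\mu$, then $\lambda\le\kappa[\xi]\le3\lambda$ and
\begin{equation}\label{eq:key}
\mathcal J_\eps[\xi]:=-\calQ(\xi,w_\eps)+\kappa[\xi]\int\eta\,\big(3w_\eps+x\cdot\nb w_\eps+2\eps\rd_\eps w_\eps\big)\ud x\le-\lambda M_\eps[\xi].
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:blowup} and \ref{thm:shock}, assuming Proposition \ref{prop:key}]
Weak solutions exist by Lemma \ref{lem:weak}. Let $\xi$ be any of them, with $M_0[\xi_0]\le\mu$. The kernel in \eqref{eq:u} is a translate of a fixed function in $L^1+L^2$, so the axial velocity $u(t,z)$ is bounded and continuous. By Peano's theorem there is $Z\in C^1([0,T_a])$ with
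\[
\dot Z=u(t,Z),\qquad Z(0)=1 .
\]
While $Z>0$, put $\tilde\xi(t,x)=\xi(t,Z(t)x)$. Then $\tilde\xi(t)\in\calA$ and $\dot Z=-\kappa[\tilde\xi]Z^{2a}$.

Suppose that $Z>0$ on $[0,t_1]$, and let $0<\eps_0\le\min_{[0,t_1]}Z^2$. Define
\[
\eps(t)=\frac{\eps_0}{Z(t)^2},\qquad \varphi(t,x)=Z^{-3}w_{\eps(t)}(x/Z),\qquad \mathsf M(t)=\int(\sgn z-\xi)\varphi\ud x=M_{\eps(t)}[\tilde\xi(t)].
\]
By \eqref{eq:weak} and the product rule, $\mathsf M$ is Lipschitz. For almost every $t$, a change of variables gives
\[
\dot{\mathsf M}=-\calQ(\xi,\varphi)+\int(\sgn z-\xi)\rd_t\varphi\ud x=Z^{2a-1}\mathcal J_{\eps(t)}[\tilde\xi(t)].
\]
We have $\mathsf M(0)\le M_0[\xi_0]\le\mu$, and by Proposition \ref{prop:key} $\mathsf M$ does not increase while $\mathsf M<2\mu$. So the proposition applies on all of $[0,t_1]$, and yields
\begin{equation}\label{eq:Z}
-3\lambda Z^{2a}\le\dot Z\le-\lambda Z^{2a},\qquad \dot{\mathsf M}\le-\lambda Z^{2a-1}\mathsf M\le\frac{\dot Z}{3Z}\mathsf M .
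\end{equation}
Integrating and letting $\eps_0\downarrow0$, we obtain by monotone convergence
\begin{equation}\label{eq:decay}
M_0[\tilde\xi(t)]\le\mu\,Z(t)^{1/3}.
\end{equation}

By \eqref{eq:Z}, $Z$ has a first zero $T_0\le T_a$, and $Z^{1-2a}$ is comparable to $T_0-t$. Since $|\sgn z-\tilde\xi|\le1$, \eqref{eq:decay} shows that $\tilde\xi(t)\to\sgn z$ in $L^1_{\rm loc}$ as $t\uparrow T_0$. This proves \eqref{eq:profile} and excludes continuity at $(T_0,0)$. The fields $\tilde\xi(t)Jx=Z^{-1}B(t,Zx)$ have the same Lipschitz constants as $B(t)$, and they converge to the discontinuous field $(\sgn z)Jx$. Hence these constants tend to infinity. Theorem \ref{thm:shock} is proved.

For Theorem \ref{thm:blowup}, uniqueness shows that the smooth solution stays odd in $z$. Its flow then preserves the two half-spaces, so it is a weak solution with values in $\calA$. If $T^*>T_a$, it would be continuous at $(T_0,0)$, which is a contradiction.
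\end{proof}

\subsection{Elementary estimates}

We now fix $\eps\in(0,1]$ and $\xi\in\calA$, and abbreviate $W=W_\eps$, $w=w_\eps$ and $M=M_\eps[\xi]$. The constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $a$. Define
\[
d=\Big(\frac{P+\eps}{1+|x|^2}\Big)^{1/2},\qquad\gamma=\frac{4qW}{d^2},\qquad\rho=\operatorname{dist}(x,\{e_3,-e_3\}).
\]
From $P\simeq\rho^2(1+|x|^2)$ we get
\begin{equation}\label{eq:d}
d\simeq\rho+\sqrt\eps,\qquad r\lesssim d,\qquad1+|x|\simeq1+d,\qquad W\simeq\big(d(1+d)\big)^{-2q}.
\end{equation}
Both $F=P+\eps$ and $F=1+|x|^2$ satisfy
\begin{equation}\label{eq:symbol}
|\nb^nF|\lesssim F\,d^{-n},\qquad n\le3 .
\end{equation}
The same bound then holds for products of their powers, such as $d$, $W$ and $\gamma$. In particular, $d$ is Lipschitz. Direct differentiation gives
\begin{equation}\label{eq:gradW}
\nb W=-\gamma\,x'+\rd_zW\,e_3,\qquad|\rd_zW|\le\gamma|z| .
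\end{equation}

We first compute the velocity of the flat shock, and bound two quadratic forms by the same constant $\lambda$. When $f$ does not decay, $V[f]$ denotes the limit as $L\to\infty$ of the integral in \eqref{eq:xi} over the slab $\{|y_3|<L\}$.

\begin{lemma}\label{lem:flat}
For $z\ne0$ we have $V[\sgn z]=2\lambda U$, where
\[
U=a|z|^{2a-1}x'-(\sgn z)|z|^{2a}e_3 .
\]
Moreover, let $f:\R^3\to\R$ and $F:\R^3\to\R^3$ be bounded and compactly supported, with all components odd in $z$. Then
\begin{align}
\iint k(h)|h'|^2f(x)f(y)\ud x\ud y&\le2\lambda\int|z|^{2a}f^2\ud x,\label{eq:H1}\\
\iint k(h)\Big[(h\cdot F(x))(h\cdot F(y))-h_3^2\,F(x)\cdot F(y)\Big]\ud x\ud y&\le2a\lambda\int|z|^{2a}|F|^2\ud x .\label{eq:H2}
\end{align}
\end{lemma}

\begin{proof}
Integration over horizontal planes gives
\[
\int G\ud h'=\frac{2\pi c_a}{1-2a}|h_3|^{2a-1},\qquad\int k|h'|^2\ud h'=2\int G\ud h',\qquad\int k\ud h'=2\pi c_a|h_3|^{2a-3}.
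\]
By \eqref{eq:cross} and $y'=x'-h'$,
\[
\int k(h)\,h\times Jy\ud y'=-\frac{4\pi c_a}{1-2a}|h_3|^{2a-1}e_3-2\pi c_a\,h_3|h_3|^{2a-3}x'.
\]
The principal value may be taken by removing a thin slab instead of a ball, because $k(h)\,h\times Jx$ is odd in $h$ and $k(h)\,h\times Jh$ is integrable on slabs. For $z>0$ we have
\begin{gather*}
\int_0^\infty\big(|z-s|^{2a-1}-(z+s)^{2a-1}\big)\ud s=\frac{z^{2a}}a,\\
\mathrm{p.v.}\int_\R(z-s)|z-s|^{2a-3}\sgn s\ud s=-\frac{2z^{2a-1}}{1-2a}.
\end{gather*}
This gives the formula for $V[\sgn z]$.

Next, put $\bar y=y'-y_3e_3$. On $\R^3_+\times\R^3_+$, the kernel $G^+(x,y)=G(x-y)-G(x-\bar y)$ is positive and symmetric. By the formulas above, $\int_{\R^3_+}G^+(x,y)\ud y=\lambda z^{2a}$. Using $2f(x)f(y)\le f(x)^2+f(y)^2$, we obtain the Hardy inequality
\begin{equation}\label{eq:hardy}
\nrm{f}_{\dot H^{-a}}^2=2\iint_{\R^3_+\times\R^3_+}G^+(x,y)f(x)f(y)\ud x\ud y\le\lambda\int_{\R^3}|z|^{2a}f^2\ud x .
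\end{equation}
The kernel $k(h)h_ih_j=-h_i\rd_jG$ has Fourier transform $|\zeta|^{-2a}(\delta_{ij}-2a\zeta_i\zeta_j/|\zeta|^2)$. So, in Fourier variables, the integrands of \eqref{eq:H1} and \eqref{eq:H2} are $|\zeta|^{-2a}$ times
\[
\Big(2-2a\frac{|\zeta'|^2}{|\zeta|^2}\Big)|\hat f|^2\le2|\hat f|^2\qquad\text{and}\qquad2a\,\frac{\zeta_3^2|\hat F|^2-|\zeta\cdot\hat F|^2}{|\zeta|^2}\le2a|\hat F|^2,
\]
respectively. Both inequalities now follow from \eqref{eq:hardy}.
\end{proof}

The next lemma says that transport by the flat shock decreases the weight. The last term on its left side is reserved for the self-interaction of $\eta$.

\begin{lemma}\label{lem:linear}
For $z>0$,
\[
(U+x)\cdot\nb w+3w+2\eps\rd_\eps w+\tfrac12z^{2a}(W+a\gamma r^2)\le-w-\tfrac14z^{2a}W .
\]
\end{lemma}

\begin{proof}
Let $s=z^{2a-1}$. Since $\gamma r^2/W=q\,r\rd_rP/(P+\eps)$, the left side divided by $w$ equals
\[
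4-\frac s2-\frac{q\,N}{P+\eps},\qquad N=\Big(1+\frac{as}2\Big)r\rd_rP+(1-s)z\rd_zP+2\eps .
\]
We must show that this is at most $-1-s/4$. We have $r\rd_rP=4r^2(1+|x|^2)$ and $z\rd_zP=4z^2(r^2+z^2-1)$. Also $(1-s)z^2\ge-z\ge-\frac12(1+|x|^2)$. Therefore
\[
N\ge2r^2(1+|x|^2)+4z^2(1-s)(z^2-1)+2\eps ,
\]
and all three terms are nonnegative. If $s\ge20$, we are done, since $4-s/2\le-1-s/4$. If $s\le20$, we use
\[
P=(z^2-1)^2+r^2(r^2+2z^2+2)\le(z^2-1)^2+2r^2(1+|x|^2)
\]
to get $N\ge c_1(P+\eps)$. The claim then follows from $qc_1\ge5$.
\end{proof}

The error terms will be controlled by
\[
\Theta=\sup_x\int|x-y|^{2a-3}\,\frac{1+d(y)}{d(y)^2}\,|\eta(y)|\ud y\qquad\text{and}\qquad\calD=\int|\eta||z|^{2a}W\ud x .
\]

\begin{lemma}\label{lem:theta}
There is $c_0=c_0(a)>0$ such that $\Theta\lesssim M^{c_0}$ whenever $M\le1$.
\end{lemma}

\begin{proof}
Let $g=(1+d)d^{-2}|\eta|$. Since $a<\frac12$, we can fix exponents $3<p_1<\frac3{2a}<p_2=\frac2a$. Applying H\"older's inequality on $\{|h|>1\}$ and on $\{|h|<1\}$ gives $\Theta\lesssim\nrm{g}_{L^{p_1}}+\nrm{g}_{L^{p_2}}$.

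Let $p\in\{p_1,p_2\}$. On $\{\rho\le\frac12\}$ we have $|z|\ge\frac12$ and $d\lesssim1$. As $p\le q$, it follows that $g^p\lesssim|\eta||z|W$, so this region contributes $O(M)$ to $\int g^p$.

On $\{\rho>\frac12\}$ we have $g^p\lesssim|\eta|(1+|x|)^{-p}$ and $W\simeq(1+|x|)^{-4q}$. We split this region into the part where $|x|>L$, the part where $|z|<\tau$, and the rest. The three contributions add up to
\[
O\big(L^{3-p}+\tau+L^{4q}\tau^{-1}M\big).
\]
The choice $L=M^{-1/(16q)}$ and $\tau=M^{1/2}$ finishes the proof.
\end{proof}

\subsection{Proof of the key proposition (Proposition \ref{prop:key})}

The quantities $M_\eps$, $\kappa$ and $\mathcal J_\eps$ are continuous under $L^1$ convergence in $\calA$. We may therefore assume that $\xi\in\calA\cap C_c^\infty$, and also that $M\le1$.

Choose $\chi\in C_c^\infty((\frac12,2))$ with $\chi\ge0$ and $\sum_{j\in\mathbb Z}\chi(2^{-j}s)^2=1$ for $s>0$. Set
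\[
d_j=2^j,\qquad\chi_j(x)=\chi(d(x)/d_j),\qquad\sigma(x,y)=\sum_j\chi_j(x)\chi_j(y).
\]
Each $\chi_j$ is axi-symmetric and even in $z$, and $|\nb\chi_j|\lesssim d_j^{-1}$. For $z\ne0$ we split
\[
V[\eta]=2\lambda U-V[\xi]=\Vn+\Vf ,
\]
by inserting the factors $\sigma(x,y)$ and $1-\sigma(x,y)$ in the integral \eqref{eq:xi}. Finally, let $\nu=\kappa[\xi]-2\lambda$, so that $V[\eta](e_3)=\nu e_3$.

\begin{lemma}[Distant interactions]\label{lem:far}
We have $|\nu|\lesssim\Theta$ and $|(\Vf-\nu x)\cdot\nb w|\lesssim\Theta\,|w|$.
\end{lemma}

\begin{proof}
Let $K(x,y)=(1-\sigma(x,y))\,k(h)\,h\times Jy$. We claim that
\begin{equation}\label{eq:K}
|\nb_xK(x,y)|\lesssim|h|^{2a-3}d(y)^{-1}.
\end{equation}
Recall that $|Jy|\lesssim d(y)$. Suppose first that $d(x)/d(y)\in[\frac18,8]$. The identity $1-\sigma=\frac12\sum_j(\chi_j(x)-\chi_j(y))^2$ gives $|1-\sigma|\lesssim|h|^2d(y)^{-2}$ and $|\nb_x\sigma|\lesssim|h|d(y)^{-2}$, and \eqref{eq:K} follows. Otherwise $\sigma$ vanishes near $(x,y)$, and $|h|\gtrsim d(y)$ because $d$ is Lipschitz. This again gives \eqref{eq:K}.

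The integral of $K(x,\cdot)\eta$ over $\{|y_3|<L\}$ converges absolutely. By \eqref{eq:K}, it is Lipschitz in $x$ with constant $O(\Theta)$. By the symmetries of $\eta$ and $\sigma$, it commutes with rotations about the axis and with the reflection in $\{z=0\}$. These properties pass to the limit $\Vf$. In particular, $\Vf(0)=0$ and $\Vf_3=0$ on $\{z=0\}$, and so $|\Vf(e_3)|\lesssim\Theta$.

At $x=e_3$ we have $|y'|\le|h|$, and $d(y)\simeq\sqrt\eps$ on the support of $\sigma(e_3,\cdot)$. Hence
\[
|\Vn(e_3)|\lesssim\int\sigma(e_3,y)\,|e_3-y|^{2a-3}|\eta(y)|\ud y\lesssim\eps\,\Theta .
\]
It follows that $|\nu|\lesssim\Theta$. The field $E=\Vf-\nu x$ is then Lipschitz with constant $O(\Theta)$, and $|E(\pm e_3)|=|\Vn(e_3)|\lesssim\eps\Theta$. Thus $|E|\lesssim\Theta d$ and $|E_3|\lesssim\Theta|z|$. By \eqref{eq:symbol},
\[
|E\cdot\nb w|\le|E_3|W+|z||E||\nb W|\lesssim\Theta|z|W .\qedhere
\]
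\end{proof}

\begin{lemma}[Nearby interactions]\label{lem:near}
For $0<\delta\le\frac14$,
\[
-\int\eta\,\Vn\cdot\nb w\ud x\le\lambda\int|\eta||z|^{2a}(W+a\gamma r^2)\ud x+C\delta^{-1}\Theta M+C\delta^{1-2a}\calD,
\]
where $C$ depends only on $a$.
\end{lemma}

\begin{proof}
Put $\eta_j=\chi_j\eta$, $\ell_j=1+d_j$ and $\omega_j=(d_j\ell_j)^{-2q}$. On the support $\Omega_j$ of $\chi_j$, \eqref{eq:d} gives
\[
d\simeq d_j,\qquad W\simeq\omega_j,\qquad r\lesssim d_j,\qquad|x|\lesssim\ell_j .
\]
Since $\eps>0$, the set $\Omega_j$ is empty for very negative $j$.

\step{1. Symmetrization} We have $\eta\Vn=\sum_j\eta_jV[\eta_j]$. The functions $\eta_j$ are Lipschitz on each side of $\{z=0\}$. So the truncated singular integrals defining $V[\eta_j]$ are bounded on $\Omega_j$ by $C(\xi,\eps)\,\ell_j(1+|z|^{2a-1})$. This bound is locally integrable, and $\nb w=O(|x|^{-4q})$. We may thus symmetrize and sum by dominated convergence:
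\begin{equation}\label{eq:sum}
\int\eta\,\Vn\cdot\nb w\ud x=\frac12\sum_j\iint k(h)\,S_w(x,y)\,\eta_j(x)\eta_j(y)\ud x\ud y .
\end{equation}
Write $w_z=\rd_zw=W+z\rd_zW$. By \eqref{eq:cross} and \eqref{eq:gradW},
\begin{equation}\label{eq:Sw}
S_w=-|h'|^2w_z(x)+(h\cdot x')\big(w_z(x)-w_z(y)\big)+h_3\,(x'\cdot y')\big(x_3\gamma(x)-y_3\gamma(y)\big).
\end{equation}

\step{2. The main term} We compare $S_w$ with the symmetric kernel
\[
S^\circ=-\sqrt{W(x)W(y)}\,|h'|^2-\sqrt{\gamma(x)\gamma(y)}\,\Big[(h\cdot x')(h\cdot y')-h_3^2\,x'\cdot y'\Big].
\]
Apply \eqref{eq:H1} to $f=\sqrt W\eta_j$ and \eqref{eq:H2} to $F=\sqrt\gamma\,\eta_jx'$. Since $\sum_j\eta_j^2=\eta^2\le|\eta|$, we obtain
\begin{equation}\label{eq:main}
-\frac12\sum_j\iint k(h)\,S^\circ\,\eta_j(x)\eta_j(y)\ud x\ud y\le\lambda\int|\eta||z|^{2a}(W+a\gamma r^2)\ud x .
\end{equation}

\step{3. Comparison of the kernels} We claim that, for $x,y\in\Omega_j$,
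\begin{equation}\label{eq:compare}
|S_w-S^\circ|\lesssim\omega_j\,\ell_jd_j^{-2}\,|h|^2\,(|x_3|+|h|).
\end{equation}
Fix $c>0$ so small that $d\simeq d_j$ on the ball of radius $cd_j$ about any point of $\Omega_j$. If $|h|\ge cd_j$, the definitions give $|S_w|\lesssim\omega_j\ell_j|h|$ and $|S^\circ|\lesssim\omega_j|h|^2$. Both are bounded by the right side of \eqref{eq:compare}.

Now let $|h|\le cd_j$. By \eqref{eq:symbol} and \eqref{eq:gradW}, we have $|\nb w_z(x)+\gamma(x)x'|\lesssim\omega_jd_j^{-2}|x_3|$. On the segment from $x$ to $y$, we also have $|\nb^2w_z|\lesssim\omega_j\ell_jd_j^{-3}$ and $|\nb\gamma|\lesssim\omega_jd_j^{-3}$. Taylor's formula gives
\begin{align*}
w_z(x)&=\sqrt{W(x)W(y)}+O\big(\omega_jd_j^{-1}(|x_3|+|h|)\big),\\
w_z(x)-w_z(y)&=-\gamma(x)\,h\cdot x'+O\big(\omega_j\ell_jd_j^{-3}|h|(|x_3|+|h|)\big),\\
x_3\gamma(x)-y_3\gamma(y)&=h_3\gamma(y)+O\big(\omega_jd_j^{-3}|x_3||h|\big).
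\end{align*}
We insert these into \eqref{eq:Sw} and use $|x'|,|y'|\lesssim d_j$. It remains to replace $\gamma(x)$ and $\gamma(y)$ by $\sqrt{\gamma(x)\gamma(y)}$, and one factor $h\cdot x'$ by $h\cdot y'$. These replacements cost $O(\omega_jd_j^{-1}|h|^3)$. This proves \eqref{eq:compare}.

\step{4. The error term} Since $|S_w-S^\circ|$ is symmetric, we may restrict the error integral to $|y_3|\le|x_3|$, at the cost of a factor two. By \eqref{eq:compare},
\[
\iint k\,|S_w-S^\circ|\,|\eta_j(x)||\eta_j(y)|\ud x\ud y\lesssim\omega_j\int|\eta_j(x)|\,I_j(x)\ud x,
\]
where
\[
I_j(x)=\frac{\ell_j}{d_j^2}\int_{|y_3|\le|x_3|}|h|^{2a-3}(|x_3|+|h|)\,|\eta_j(y)|\ud y .
\]
Here $|h|\lesssim\ell_j$. If $|x_3|\ge\delta\ell_j$, then $|x_3|+|h|\lesssim\delta^{-1}|x_3|$, and so $I_j(x)\lesssim\delta^{-1}\Theta|x_3|$.

If $|x_3|<\delta\ell_j$, then either $d_j\ge1$ or $|x_3|<\frac12$. In both cases $d_j\simeq\ell_j$. Therefore
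\[
I_j(x)\lesssim\Theta|x_3|+\frac{|x_3|}{\ell_j}\int_{|h'|\lesssim\ell_j}|h'|^{2a-2}\ud h'\lesssim\Theta|x_3|+\ell_j^{2a-1}|x_3|\le\Theta|x_3|+\delta^{1-2a}|x_3|^{2a}.
\]
Since $\sum_j\omega_j|\eta_j|\lesssim W|\eta|$, the total error is $O(\delta^{-1}\Theta M+\delta^{1-2a}\calD)$. Together with \eqref{eq:sum} and \eqref{eq:main}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The field $V[\xi]$ is smooth, bounded and divergence free, and $w$ vanishes on $\{z=0\}$. Integrating by parts in each half-space gives $\int(\sgn z)V[\xi]\cdot\nb w=0$. Hence
\[
-\calQ(\xi,w)=\int\eta\,V[\xi]\cdot\nb w\ud x=\int\eta\,\big(2\lambda U-\Vn-\Vf\big)\cdot\nb w\ud x .
\]
Recalling that $\kappa[\xi]=2\lambda+\nu$, we find
\begin{align*}
\mathcal J_\eps[\xi]={}&2\lambda\int\eta\,\big((U+x)\cdot\nb w+3w+2\eps\rd_\eps w\big)\ud x-\int\eta\,\Vn\cdot\nb w\ud x\\
&-\int\eta\,(\Vf-\nu x)\cdot\nb w\ud x+\nu\int\eta\,(3w+2\eps\rd_\eps w)\ud x .
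\end{align*}
The second line is $O(\Theta M)$, by Lemma \ref{lem:far} and the bound $|\eps\rd_\eps w|\le q|w|$. For the first line we apply Lemma \ref{lem:near}. The resulting integrand is even in $z$, and $\eta\ge0$ for $z>0$, so we can then apply Lemma \ref{lem:linear}. This gives
\[
\mathcal J_\eps[\xi]\le-2\lambda M-\frac\lambda2\calD+C\delta^{-1}\Theta M+C\delta^{1-2a}\calD,\qquad|\kappa[\xi]-2\lambda|\le C\Theta,
\]
with $C$ depending only on $a$. First choose $\delta\le\frac14$ so that $C\delta^{1-2a}\le\lambda/2$. Then use Lemma \ref{lem:theta} to choose $\mu\le\frac12$ so that $C\delta^{-1}\Theta\le\lambda$ whenever $M<2\mu$. We obtain \eqref{eq:key} and $\lambda\le\kappa[\xi]\le3\lambda$.
\end{proof}

\end{document}
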